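# A Direct Proof of the Vanishing of Morse–Floer Homology for Super-quadratic Dirac-Geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short construction of the Morse–Floer complex of the super-quadratically perturbed Dirac-geodesic action, and we prove that it is acyclic by an explicit chain homotopy. This reproves the main theorem of Isobe and Maalaoui, and extends it from exponents $p\ge3$ to all $p>1$.

## 1. Introduction

Dirac-harmonic maps [CJLW] couple the map of the nonlinear sigma model to a spinor field. When the domain is a circle they are called Dirac-geodesics. Let $N\subset\mathbb R^d$ be a closed Riemannian manifold of positive dimension, isometrically embedded, and fix a spin structure on $S^1=\mathbb R/2\pi\mathbb Z$. On the configuration space
$$\mathcal F=\mathcal F^{1,1/2}(S^1,N)=\{(\phi,\psi):\ \phi\in H^1(S^1,N),\ \psi\in H^{1/2}(S^1,\mathbb S\otimes\phi^*TN)\}$$
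we consider the perturbed action
$$\mathcal L_H(\phi,\psi)=\frac12\int_{S^1}|\phi'|^2\,ds+\frac12\int_{S^1}\langle\psi,\mathsf D_\phi\psi\rangle\,ds-\int_{S^1}H(s,\phi,\psi)\,ds.$$
As in [IM], $\mathbb H^\ell_{p+1}$ denotes the class of $C^\ell$ functions $H$ such that, for some constants $C_i>0$ and $0<q_i<p$,
$$|d^2_{\psi\psi}H|\le C_1(1+|\psi|^{p-1}),\tag{1.1}$$
$$C_2|\psi|^{p+1}+2H-C_3\le\langle\nabla_\psi H,\psi\rangle,\tag{1.2}$$
$$|d^2_{\psi\phi}H|\le C_4(1+|\psi|^{q_1}),\qquad|d^2_{\phi\phi}H|\le C_4(1+|\psi|^{q_2}).\tag{1.3}$$

The variational study of $\mathcal L_H$ was begun by Isobe [I1]. Isobe and Maalaoui [IM] defined its Morse–Floer homology. The complex is generated over $\mathbb Z_2$ by the critical points and graded by a relative Morse index. Its differential counts negative gradient flow lines, after a generic perturbation of $H$ and of the $H^1\times H^{1/2}$ metric.

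We allow any *admissible* metric $g$ (§2.1). This includes the $H^1\times H^{1/2}$ metric and its small compact perturbations. We call $(H,g)$ *regular* if $\mathcal L_H$ is Morse and its flow is Morse–Smale up to index difference one. Our result contains [IM, Theorem 1.1], which assumes $H\in C^3$ and $p\ge3$, or $p>2$ for flat tori.

**Theorem 1.1.** *Let $p>1$.*

1. *For $H\in\mathbb H^2_{p+1}$ the homology $HF_*(\mathcal L_H,\mathcal F;\mathbb Z_2)$ is well defined. That is, regular pairs exist arbitrarily close to $(H,g)$, and $H$ need not be perturbed if $\mathcal L_H$ is Morse. Each regular pair defines a chain complex, whose homology does not depend on the pair.*
2. *For $H,H'\in\mathbb H^2_{p+1}$ there is a natural isomorphism $HF_*(\mathcal L_H,\mathcal F;\mathbb Z_2)\to HF_*(\mathcal L_{H'},\mathcal F;\mathbb Z_2)$.*
3. *The common group $DG^{p+1}H_*(\mathcal F;\mathbb Z_2)$ is zero.*
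4. *In particular, (1)–(3) hold for flat tori and $p>2$.*

The proof in [IM] uses the index theorem for the grading and a regularity theory for flow lines. It then proves invariance by continuation. Finally, a spectral sequence reduces the computation to Isobe's vanishing theorem over a fixed loop [I2]. None of these is used here.

We prove directly that every regular complex is acyclic, so that invariance is automatic. A small translation moves the unstable manifolds off the zero section of $\mathcal F$. Dilating the spinor then pushes them below every critical value. Counting their intersections with stable manifolds during this motion gives a chain homotopy from the identity to zero. Compactness and the Fredholm property both come from one identity, Lemma 3.2.

Several ideas are borrowed.

- Controlling unstable and stable manifolds through the compactness of one spectral projection is the method of Abbondandolo and Majer [AM1], who also obtain transversality by finite rank changes of the metric. See [AV] for an earlier super-quadratic complex, and [AS] for a Hilbert bundle over a loop space.
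- Our index formula and the use of generic translations are close to Lipyanskiy's treatment of semi-infinite cycles [L].
- The dilation is a chain-level form of Wang's argument [Wa] that low sublevel sets of a superlinear functional are contractible.
- Gluing is done with Shilnikov's boundary value problem [Sh], in the spirit of [We].

The paper has three parts.

- Sections 2 and 3 treat the grading and the flow.
- Sections 4 and 5 construct the complex and show that regular pairs are generic.
- Section 6 proves acyclicity and Theorem 1.1.

Two elementary lemmas are placed in the Appendix. References to [IM] follow the arXiv numbering.

## 2. Relative Morse index

### 2.1. The setting

Spinors on $S^1$ are periodic or antiperiodic complex functions, and the untwisted Dirac operator is $\mathsf D=-i\partial_s$. Its eigenfunctions are $e^{iks}$ with $k\in\mathbb Z+\vartheta$, where $\vartheta\in\{0,\frac12\}$ depends on the spin structure. The space $\mathcal F$ is closed in the real Hilbert space
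$$E=H^1(S^1,\mathbb R^d)\times H^{1/2}(S^1,\mathbb S\otimes\mathbb R^d),\qquad\|(\phi,\psi)\|^2=\int|\phi'|^2+|\phi|^2+\langle(1+|\mathsf D|)\psi,\psi\rangle.$$
Boundedness and weak convergence refer to $E$, and $\|\cdot\|_q$ is the $L^q$ norm. Let $P^-$ be the orthogonal projection onto the spinors with frequencies $k<0$. Put $P^+=1-P^-$ and $J=P^+-P^-$. Note that $P^+$ retains the loop component.

For $y$ in a thin tube around $N$, let $\pi_N(y)$ be the nearest point of $N$, and let $\Pi(y)$ be the orthogonal projection onto $T_{\pi_N(y)}N$. For loops in the tube set
$$r(\phi,\psi)=(\pi_N(\phi),\Pi(\phi)\psi).$$
This is a smooth retraction onto $\mathcal F$ and a submersion, and its derivatives are bounded on bounded sets. At $z=(\phi,\psi)\in\mathcal F$ its differential is the following projection onto $T_z\mathcal F$:
$$R_z(X,\xi)=\big(\Pi(\phi)X,\ \Pi(\phi)\xi+d\Pi(\phi)[X]\psi\big).\tag{2.1}$$

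The embedding $H^1\subset H^{3/4}$ is compact. Hence Lemma 7.1 gives the following, for $(\phi_n,\psi_n)\in\mathcal F$ bounded with $\phi_n\rightharpoonup\phi$.

**(M)** *As operators on $H^{1/2}$, $\Pi(\phi_n)\to\Pi(\phi)$ in norm, and $[\Pi(\phi),P^\pm]$ is compact. If $X_n\rightharpoonup0$ in $H^1$, then $d\Pi(\phi_n)[X_n]\psi_n\to0$ in $H^{1/2}$.*

Put $f=\mathcal L_H+\pi C_3$. Since $\mathsf D_\phi=\Pi(\phi)\mathsf D$, the twisting disappears from the action, and on $\mathcal F$
$$f(z)=\tfrac12\langle Jz,z\rangle_E+b(z),\qquad b(z)=\pi C_3-\int\Big(\tfrac12|\phi|^2+\tfrac12\langle J\psi,\psi\rangle+H\Big).\tag{2.2}$$
By (1.1) and (1.3), the derivatives of $H$ up to order two grow polynomially. So for large $q$ the function $b\circ r$ is $C^2$ in the norm of $C^0\times L^q$, with derivatives bounded on bounded sets. The space $E$ embeds compactly in $C^0\times L^q$.

**Definition 2.1.** A $C^1$ Riemannian metric $g$ on $\mathcal F$ is *admissible* if the following hold.

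- (G1) On bounded sets, $|\cdot|_g$ is uniformly equivalent to $\|\cdot\|$. Moreover $|(0,\xi)|_g\le C\|\xi\|$ on all of $\mathcal F$.
- (G2) The points within a given $g$-distance of a bounded set form a bounded set.
- (G3) If $z_n\in\mathcal F$ and $u_n,w_n\in T_{z_n}\mathcal F$ are bounded and $u_n\rightharpoonup0$, then $g(u_n,w_n)-\langle u_n,w_n\rangle_E\to0$.

The metric induced from $E$ is clearly admissible. Lemma 7.2 covers its product form [IM, (3.4)] and compact perturbations. From now on $g$ is admissible and $\nabla f$ is the $g$-gradient.

### 2.2. The index

A closed subspace of $T_z\mathcal F$ is *essentially negative* if $P^+$ is compact on it, and *essentially positive* if $P^-$ is compact on it. For $(X,\xi)\in T_z\mathcal F$ put
$$\rho(X,\xi)=\Pi(\phi)\operatorname{Re}\xi,\qquad\rho'(X,\xi)=(X,\Pi(\phi)\operatorname{Im}\xi).$$
The target of $\rho$ is the space of real spinors along $\phi$. The target of $\rho'$ is the product of $H^1(\phi^*TN)$ with that space. Both form Hilbert bundles over $\mathcal F$, and $(\rho,\rho')$ is an isomorphism.

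We call an operator *semi-Fredholm* if it has closed range and finite dimensional kernel. Equivalently, every weakly null sequence whose image tends to zero tends to zero itself. The index, with values in $\mathbb Z\cup\{-\infty\}$, is constant along continuous families of such operators [K, Theorem IV.5.17].

**Lemma 2.2.** *Let $V,W\subset T_z\mathcal F$ be essentially negative and essentially positive, respectively. Then $\rho|_V$, $\rho'|_W$ and the sum map $V\oplus W\to T_z\mathcal F$ are semi-Fredholm, and*
$$\operatorname{ind}(V\oplus W\to T_z\mathcal F)=\operatorname{ind}\rho|_V+\operatorname{ind}\rho'|_W.$$

*Proof.* It suffices to show that $\Theta_t(v,w)=(\rho(v+tw),\rho'(tv+w))$ is semi-Fredholm for $0\le t\le1$. Let $v_n=(X_n,\alpha_n)$ and $w_n=(Y_n,\beta_n)$ be weakly null, with $\Theta_t(v_n,w_n)\to0$. Then $X_n$, $P^+\alpha_n$ and $P^-\beta_n$ tend to zero, and hence so does $Y_n$.

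By (2.1) and (M), $\Pi(\phi)$ changes $\alpha_n$ and $\beta_n$ only by $o(1)$. Therefore $\operatorname{Re}(\alpha_n+t\beta_n)\to0$ and $\operatorname{Im}(t\alpha_n+\beta_n)\to0$. Conjugation exchanges positive and negative frequencies, so applying $P^-$ gives
$$\alpha_n+t\bar\beta_n\to0,\qquad t\alpha_n-\bar\beta_n\to0.$$
Thus $\alpha_n,\beta_n\to0$. ∎

Let $A_z$ be the $g$-self-adjoint operator on $T_z\mathcal F$ that represents $d^2(f\circ r)(z)$. At a critical point it is the Hessian.

**Lemma 2.3.** *The operator $A_z-J:T_z\mathcal F\to E$ is compact. Consequently $A_z$ is Fredholm, and its spectral subspaces $V_z$ for $(-\infty,0)$ and $W_z$ for $[0,\infty)$ are essentially negative and essentially positive.*

*Proof.* By (2.2), for tangent vectors $u,u'$,
$$d^2(f\circ r)[u,u']=\langle Ju,u'\rangle_E+\langle Jz,d^2r[u,u']\rangle_E+d^2(b\circ r)[u,u'].$$
If $u_n,u_n'\rightharpoonup0$, then $d^2r[u_n,u_n']$ is bounded in $E$ and tends to zero in $L^2$. So the last two terms tend to zero, which means that they are compact forms.

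By (M), $[R_z,J]$ is compact, so $J$ preserves $T_z\mathcal F$ up to a compact operator. With (G3), this proves the first claim. It follows that $A_z^2-1$ is compact. Hence the negative spectral projection equals $\frac12(1-A_z)$, and so $P^-$, up to a compact operator. ∎

Since $V_z\oplus W_z=T_z\mathcal F$, Lemma 2.2 shows that $\operatorname{ind}\rho|_{V_z}=-\operatorname{ind}\rho'|_{W_z}$ is finite.

**Definition 2.4.** The *relative Morse index* of a critical point $x$ is $\mu(x)=\operatorname{ind}\rho|_{V_x}$.

This is the grading of [IM], up to the constant fixed there by a base point in each component. Indeed, let $A_t$ be any continuous path of self-adjoint operators on $T_{z_t}\mathcal F$ with $A_t-J$ compact, and let $V_t$ be the negative spaces. Locally in $t$, choose $\epsilon>0$ small and outside the spectrum. The spectral subspace for $(-\infty,\epsilon)$ varies continuously, so $\rho$ has constant index on it. That index exceeds $\operatorname{ind}\rho|_{V_t}$ by the number of eigenvalues in $[0,\epsilon)$. By the definition of spectral flow,
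$$-\mathsf{sf}\{A_t\}=\operatorname{ind}\rho|_{V_1}-\operatorname{ind}\rho|_{V_0}.$$
In particular the spectral flow is independent of the path. Varying the metric in the same argument shows that $\mu$ is independent of $g$.

## 3. The negative gradient flow

### 3.1. Estimates

Condition (1.2) gives
$$df(z)[(0,\psi)]\le2f(z)-\|\phi'\|_2^2-C_2\|\psi\|_{p+1}^{p+1}.\tag{3.1}$$
In particular all critical values of $f$ are nonnegative.

**Proposition 3.1.** *For every $a$, the set $\{f\le a,\ |\nabla f|_g\le1\}$ is bounded.*

*Proof.* Put $L=1+\|\psi\|$. By (3.1) and (G1),
$$\|\phi'\|_2\le CL^{1/2},\qquad\|\psi\|_{p+1}\le CL^{1/(p+1)}.$$
We test $df$ on $(0,\zeta)$ with $\zeta=\Pi(\phi)J\psi$. By Lemma 7.1, $\|\zeta\|\le C(1+\|\phi'\|_2)\|\psi\|\le CL^{3/2}$. Differentiating $\Pi(\phi)\psi=\psi$ gives $\Pi(\phi)\mathsf D\psi=\mathsf D\psi+i\,\Pi(\phi)'\psi$. Hence
$$df[(0,\zeta)]=\|\psi\|^2-\|\psi\|_2^2+\int\langle i\,\Pi(\phi)'\psi,J\psi\rangle-\int\langle\nabla_\psi H,\zeta\rangle.$$

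Since $H^{1/4}\subset L^4$, interpolation gives
$$\|\psi\|_4\|J\psi\|_4\le C\|\psi\|_{H^{1/4}}^2\le C\|\psi\|_2\|\psi\|.$$
Also $|\nabla_\psi H|\le C(1+|\psi|^p)$ and $\|\zeta\|_{p+1}\le\|J\psi\|_{p+1}\le CL$. Altogether,
$$\|\psi\|^2\le C\Big(L^{\frac32}+L^{\frac2{p+1}}+L^{\frac32+\frac1{p+1}}+L^{1+\frac p{p+1}}\Big).$$
All exponents are less than $2$ because $p>1$. So $L$ is bounded, and then so is $\|\phi'\|_2$. ∎

### 3.2. Compactness of flow lines

The vector field $-\nabla f$ is $C^1$ and is bounded on bounded sets. Let $\Phi_t$ be its local flow.

**Lemma 3.2.** *Let $z_n\in\mathcal F$ converge weakly, and put $u=z_n-z_m$. Then, as $n,m\to\infty$,*
$$\langle\nabla f(z_n)-\nabla f(z_m),P^\pm u\rangle_E=\pm\|P^\pm u\|^2+o(1).$$

*Proof.* The point is that $w=P^\pm u$ is almost tangent to $\mathcal F$. With $\delta=\phi_n-\phi_m$, we have
$$(1-R_{z_n})u=\big((1-\Pi(\phi_n))\delta,\ (\Pi(\phi_n)-\Pi(\phi_m))\psi_m-d\Pi(\phi_n)[\delta]\psi_n\big).$$
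By Taylor's formula for $\pi_N$, the first component equals $B(\phi_n,\phi_m)[\delta,\delta]$ with $B$ smooth. Its $H^1$ norm is therefore $O(\|\delta\|_\infty)=o(1)$. The second component tends to zero by (M), and so does $[R_{z_n},P^\pm]u$.

Thus $w-R_{z_n}w\to0$, and both $w$ and $R_{z_n}w$ are weakly null. By (G3) and (2.2),
$$\langle\nabla f(z_n),w\rangle_E=df(z_n)[R_{z_n}w]+o(1)=\langle Jz_n,w\rangle_E+o(1).$$
The same holds at $z_m$, and we subtract. ∎

**Proposition 3.3.**

1. *Every sequence with $f(z_n)\le a$ and $|\nabla f(z_n)|_g\to0$ has a convergent subsequence.*
2. *Let $z_n(\cdot)$ be orbits on $[-T_n,0]$, with $T_n\to\infty$, along which $|f|\le a$. Then for large $n$ they lie in one bounded set, and $P^+z_n(0)$ has a convergent subsequence. The same holds with $P^-$ for orbits on $[0,T_n]$.*

*Proof.* (1) The sequence is bounded by Proposition 3.1. A weakly convergent subsequence is Cauchy by Lemma 3.2.

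(2) Along each orbit $\int|\nabla f|_g^2\,dt\le2a$. If $T_n>2a$, the orbit meets the bounded set of Proposition 3.1. Every point of the orbit outside that set is joined to it by an arc on which $|\nabla f|_g\ge1$. This arc has $g$-length at most $2a$, so (G2) gives the bound.

The orbits are therefore uniformly Lipschitz. Along a subsequence, $z_n(t)$ converges weakly for every $t\le0$. By Lemma 3.2, the function $h(t)=\|P^+(z_n(t)-z_m(t))\|^2$ satisfies $\dot h+2h=o(1)$, pointwise and boundedly. For each fixed $T$, dominated convergence gives
$$h(0)=e^{-2T}h(-T)+o(1)\le Ce^{-2T}+o(1).$$
So $P^+z_n(0)$ is Cauchy. The forward case is symmetric. ∎

In the rest of Section 3 we assume that $f$ is Morse. By (1), each sublevel set contains finitely many critical points. A *broken orbit* is a finite chain of orbits, joined at critical points.

**Corollary 3.4.** *A sequence of complete orbits with $|f|\le a$ has a subsequence converging to a possibly broken orbit. The same holds for infinite half-orbits whose finite endpoints converge.*

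*Proof.* Every sequence $z_n(t_n)$ has a convergent subsequence. If $t_n$ stays at bounded distance from a finite endpoint, this follows from continuous dependence; the limit orbit does not blow up, since it stays in a bounded set. Otherwise both parts of Proposition 3.3(2) apply. So all the orbits lie in one compact set.

That set contains finitely many critical points, and $|\nabla f|_g$ is bounded below on it away from them. Hence an arc of definite diameter loses a definite amount of action. The orbits, parametrized by the value of $f$, are thus equicontinuous. A uniform limit is a flow line away from the critical points, and so is a possibly broken orbit. ∎

### 3.3. Fredholm property

We use the stable manifold theorem in the following form [AM2, §1]. For a nondegenerate critical point $x$ of a $C^1$ gradient field on a Hilbert manifold, $W^u(x)$ and $W^s(x)$ are connected embedded $C^1$ submanifolds. They are tangent at $x$ to $V_x$ and $W_x$. Near $x$, the manifold $W^s(x)$ is the zero set of a $C^1$ submersion $\sigma_x$ with values in $V_x$.

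**Proposition 3.5.** *The tangent spaces of $W^u(x)$ are essentially negative, and $\rho$ has index $\mu(x)$ on them. Those of $W^s(y)$ are essentially positive, and $\rho'$ has index $-\mu(y)$ on them. Hence at an intersection point the map $TW^u(x)\to T\mathcal F/TW^s(y)$ is Fredholm of index $\mu(x)-\mu(y)$.*

*Proof.* By Proposition 3.3(2), $P^+$ maps small open subsets of $W^u(x)$ to precompact sets. The differential of such a map is compact, so the tangent spaces are essentially negative. The index of $\rho$ on them is locally constant, and equals $\mu(x)$ at $x$. The stable case is the same. Now apply Lemma 2.2. ∎

All our moduli spaces have the form $\mathcal N=\Psi^{-1}(W^s(y))$ for a $C^1$ map $\Psi:Y\to\mathcal F$. We say that $\mathcal N$ has *virtual dimension* $k$ if the map $TY\to T\mathcal F/TW^s(y)$ is Fredholm of index $k$ along $\mathcal N$. A point is *regular* if this map is onto there. Near any compact subset, $\mathcal N$ is the zero set of $\sigma_y\circ\Phi_t\circ\Psi$ for large $t$.

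For example, let $\Sigma_x=W^u(x)\cap\{f=f(x)-\epsilon_x\}$ with $\epsilon_x>0$ small. The space of orbits from $x$ to $y\ne x$ is
$$\mathcal M(x,y)=\Sigma_x\cap W^s(y),$$
and it has virtual dimension $\mu(x)-\mu(y)-1$.

### 3.4. Gluing flow lines

**Proposition 3.6.** *Let $U$ be a small ball around a critical point $y$. Let $z_-\in W^s(y)$ and $z_+\in W^u(y)$ be sufficiently close to $y$. Let $F_\pm$ be $C^1$ maps into Hilbert spaces, defined near zeros $(\tau^0_\pm,z_\pm)\in\mathbb R^{k_\pm}\times\mathcal F$. Suppose that the restrictions of $F_-$ to $\mathbb R^{k_-}\times W^s(y)$ and of $F_+$ to $\mathbb R^{k_+}\times W^u(y)$ have invertible differentials at these zeros. Then for each large $T$ the system*
$$F_-(\tau_-,z)=0,\qquad F_+(\tau_+,\Phi_Tz)=0\tag{3.2}$$
*has exactly one solution for which $\Phi_{[0,T]}z\subset U$ and $(\tau_-,z)$, $(\tau_+,\Phi_Tz)$ lie in fixed small neighborhoods of the two zeros. This solution has invertible linearization and depends continuously on $T$. The two points tend to the two zeros as $T\to\infty$.*

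*Proof.* In a chart centered at $y$ the flow is $\dot u=-Au+G(u)$, with $A=A_y$, $G(0)=0$ and $dG(0)=0$. Choose $\kappa>0$ so that $A$ has no spectrum in $(-2\kappa,2\kappa)$. Cut off $G$ outside $U$ so that $\|dG\|\le\kappa/4$ everywhere. Let $p_V,p_W$ be the projections onto $V_y,W_y$. The orbits with $p_Wu(0)=w$ and $p_Vu(T)=v$ are the solutions of
$$u(t)=e^{-tA}w+e^{(T-t)A}v+\int_0^te^{(t'-t)A}p_WG(u(t'))\,dt'-\int_t^Te^{(t'-t)A}p_VG(u(t'))\,dt'.$$
For all $T$, the right side is a contraction with constant $\frac12$ in both norms $\sup\|u(t)\|$ and $\sup e^{-\kappa t}\|u(t)\|$. So there is a unique solution $u$. It is $C^1$ in $(w,v)$ and stays in $U$ for small data. Taking $T=\infty$ and dropping $v$ gives the orbits $u^w$ of the local stable manifold.

On $[0,T]$, $u^w$ solves the same problem with another value of $v$. The weighted norm therefore gives $\|u(t)-u^w(t)\|\le Ce^{\kappa(t-T)}$. Applied to the derivatives $\partial=\partial_{(w,v)}$, which are bounded, it gives
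$$\|\partial u(0)-\partial u^w(0)\|\le Ce^{-\kappa T}+C\sup_{t\le T}e^{-\kappa t}\|dG(u(t))-dG(u^w(t))\|.$$
The right side tends to zero when $T\to\infty$ and $(w,v)$ converges, because $dG$ is bounded and continuous.

Thus $(w,v)\mapsto u(0)$ and its derivative extend continuously to $T=\infty$, where the map becomes the parametrization $w\mapsto u^w(0)$ of $W^s(y)$. Symmetrically, $u(T)$ tends to the parametrization of $W^u(y)$ by $v$. In the unknowns $(\tau_\pm,w,v)$, system (3.2) decouples at $T=\infty$ into two equations with invertible linearizations. The implicit function theorem, with parameter $T\in[T_0,\infty]$, concludes the proof. ∎

The flow is only $C^1$, so the Sard–Smale theorem does not make one-dimensional moduli spaces regular. The next lemma shows that this is not needed. An *end* of $\mathcal N$ is an open subset consisting of regular points and forming an arc, parametrized by $T\in(T_0,\infty)$, that leaves every compact set as $T\to\infty$.

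**Lemma 3.7.** *Let $\mathcal N$ have virtual dimension one, and suppose that it is compact outside finitely many disjoint ends. If $Y$ has a boundary, suppose that the points of $\mathcal N\cap\partial Y$ are regular for $\Psi|_{\partial Y}$. Then the number of ends plus the number of boundary points is even.*

*Proof.* The set $\Sigma$ of nonregular points is compact and misses $\partial Y$. Near $\Sigma$, write $\mathcal N=F^{-1}(0)$ with $F=\sigma_y\circ\Phi_t\circ\Psi$. By compactness, $F$ is transverse near $\Sigma$ to some finite dimensional subspace $V_0\subset V_y$. There $Y_0=F^{-1}(V_0)$ is a $C^1$ manifold of dimension $\dim V_0+1$.

Zero is a regular value of $F:Y_0\to V_0$ away from $\Sigma$. By finite dimensional transversality [H, Chapters 2–3], we can change this $C^1$ map on a compact neighborhood of $\Sigma$ in $Y_0$ so that zero is a regular value everywhere. This turns $\mathcal N$ into a one-manifold with the same ends and boundary points. Cutting off the ends leaves a compact one-manifold, which has an even number of boundary points. ∎

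## 4. Definition of the Morse–Floer homology under the transversality condition

Let $(H,g)$ be regular. This means that $f$ is Morse and that $W^u(x)$ is transverse to $W^s(y)$ whenever $\mu(x)-\mu(y)\le1$. By Proposition 3.5, every nonconstant connecting orbit then lowers $\mu$ by at least one.

Let $C_k$ be the $\mathbb Z_2$-vector space with basis the critical points of index $k$, and put
$$\partial x=\sum_{\mu(y)=\mu(x)-1}\#\mathcal M(x,y)\,y.$$
Orbits in these spaces cannot break. So each $\mathcal M(x,y)$ is compact and discrete, hence finite. The sum is finite because $f(y)<f(x)$ whenever $\mathcal M(x,y)$ is nonempty.

**Proposition 4.1.** $\partial^2=0$.

*Proof.* Let $\mu(x)-\mu(x')=2$. By Corollary 3.4, a sequence in $\mathcal M(x,x')$ has a subsequence that either converges or breaks once, at a point $y$ of intermediate index. There are finitely many such broken orbits.

For each of them, choose $z_-$ and $z_+$ on its two pieces, close to $y$. Let $F_-$ and $F_+$ be local defining submersions of
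$$W^u(x)\cap\{f=f(z_-)\}\qquad\text{and}\qquad W^s(x')\cap\{f=f(z_+)\}.$$
Both pieces are regular and isolated, so Proposition 3.6 applies with $k_\pm=0$. It yields an end of $\mathcal M(x,x')$, parametrized by the passage time $T$. By uniqueness, every sequence converging to the broken orbit eventually lies in this end.

So $\mathcal M(x,x')$ is compact outside these ends. Their number is even by Lemma 3.7, and modulo $2$ it is the coefficient of $x'$ in $\partial^2x$. ∎

**Definition 4.2.** The Morse–Floer homology of the regular pair $(H,g)$ is the homology of $(C_*,\partial)$.

## 5. Transversality

We use the Sard–Smale theorem [Sm] in the following form. Let $F(c,y)$ be a $C^1$ map into a Hilbert space, or a section of a Hilbert bundle, where $c$ and $y$ range over separable Banach manifolds. Suppose that at each zero $\partial_yF$ is Fredholm of index at most $0$ and $dF$ has dense range. Then for $c$ in a residual set, $\partial_yF$ is onto at every zero of $F(c,\cdot)$.

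### 5.1. The Morse property is generic

**Proposition 5.1.** *Let $h=\langle\gamma(s),\phi\rangle+\langle\eta(s),\psi\rangle$, where $\gamma$ and $\eta$ are $C^3$ sections of $\mathbb R^d$ and $\mathbb S\otimes\mathbb R^d$ over $S^1$. Then $\mathcal L_{H+h}$ is Morse for a residual set of $(\gamma,\eta)$.*

*Proof.* The Hessian is Fredholm of index zero by Lemma 2.3. A tangent vector annihilated by the differentials of all the functions $\int h$ is zero. So the derivative of $d\mathcal L_{H+h}$ in $(\gamma,\eta)$ has dense range, and Sard–Smale applies. ∎

Since $p>1$, the function $H+h$ satisfies (1.1)–(1.3) with new constants. It is close to $H$ in the distance $\sup|H-H'|/(1+|\psi|^{p+1})$ of [IM] when $(\gamma,\eta)$ is small.

### 5.2. The Morse–Smale property is generic

**Proposition 5.2.** *If $f$ is Morse, there are admissible metrics $g'$ arbitrarily close to $g$ for which $(H,g')$ is regular.*

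*Proof.* Let $U$ be a locally finite disjoint union of small closed balls around the critical points. Choose countably many smooth bump functions $\beta\ge0$ on $E$, with bounded supports disjoint from $U$. We require that each point of $\mathcal F\setminus U$ lies in $\{\beta>0\}$ for bumps of arbitrarily small support. Choose also a countable dense set of finite rank symmetric forms $B$ on $E$.

Enumerate the products $\beta B$ as $\omega_1,\omega_2,\dots$, rescaled so that $\|\omega_j\|_{C^1}\le2^{-j}$ and $|\omega_j(u,u)|\le2^{-j-1}|u|_g^2$. For $c$ in the unit ball of $\ell^2$, put
$$g_c=g+\sum_jc_j\omega_j.$$
Then $\frac12g\le g_c\le\frac32g$, and $g_c$ is admissible. It equals $g$ on $U$, so we may use the same $\Sigma_x$ and $\sigma_y$ for all $c$.

For $x\ne y$ with $\mu(x)-\mu(y)\le1$, and for $t\in\mathbb N$, consider $F(c,z)=\sigma_y(\Phi^c_tz)$ with $z\in\Sigma_x$. At a zero, the orbit segment is injective and passes through a noncritical point $z(t_0)\notin U$.

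Varying $g_c$ by $\beta B$ varies the vector field by $\beta\,g_c^{-1}B(\nabla f,\cdot)$. Let the support of $\beta$ shrink to $z(t_0)$. After normalization, the resulting variation of $\Phi^c_tz$ tends to
$$d\Phi^c_{t-t_0}\big[g_c^{-1}B(\nabla f(z(t_0)),\cdot)\big].$$
As $B$ varies, these vectors are dense, because $\nabla f(z(t_0))\ne0$. So $dF$ has dense range. Sard–Smale, applied to the countably many triples $(x,y,t)$, gives a residual set of suitable $c$. ∎

## 6. Computation of the homology

Fix a regular pair and $a\ge0$. The critical points with $f\le a$ span a subcomplex $C_*^{\le a}$.

**Proposition 6.1.** *There is a linear map $K:C_*^{\le a}\to C_{*+1}$ such that $\partial K+K\partial$ is the inclusion.*

The proof rests on two lemmas, one on dilations and one on translations.

**Lemma 6.2.** *For $(\phi,\psi)\in\mathcal F$ and $\lambda\ge1$,*
$$f(\phi,\lambda\psi)\le\lambda^2\Big(f(\phi,\psi)-\frac{C_2}{p-1}(\lambda^{p-1}-1)\|\psi\|_{p+1}^{p+1}\Big).$$

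*Proof.* By (3.1), $\frac d{d\lambda}\big(\lambda^{-2}f(\phi,\lambda\psi)\big)\le-C_2\lambda^{p-2}\|\psi\|_{p+1}^{p+1}$. Now integrate. ∎

Put
$$Z=\{f\ge-2\}\cap\bigcup_{f(x)\le a}W^u(x).$$
By Proposition 3.3(2), $Z$ is bounded and $P^+Z$ is precompact.

**Lemma 6.3.** *There are arbitrarily small $v_0\in E$, each with a $\delta>0$, such that the spinor component of $r(z+v)$ has $L^{p+1}$ norm at least $\delta$ whenever $z\in Z$ and $\|v-v_0\|<\delta$.*

*Proof.* Let $\chi_k$ be $e^{i(k+\vartheta)s}$, normalized in $H^{1/2}$. Let $e_1,\dots,e_d$ be the standard basis of $\mathbb R^d$, and put
$$\eta_k=\sum_{j=1}^d\chi_{jk}\,e_j,\qquad k\in\mathbb N.$$
These spinors have norm $\sqrt d$, satisfy $P^+\eta_k=\eta_k$, and tend weakly to zero. Since $P^+Z$ is precompact, $\langle\psi,\eta_k\rangle_E\to0$ uniformly for $(\phi,\psi)\in Z$.

In $\langle\Pi(\phi)\eta_k,\eta_k\rangle_E$, the diagonal terms add up to $\frac1{2\pi}\int\operatorname{tr}\Pi(\phi)=\dim N$. The other terms are bounded multiples of Fourier coefficients of $\Pi(\phi)$ at frequencies of modulus at least $k$. They are $O(1/k)$ uniformly on $Z$. So, given $\epsilon>0$, we can fix $k$ with
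$$\langle\psi+\epsilon\,\Pi(\phi)\eta_k,\ \eta_k\rangle_E\ge\epsilon/2\qquad\text{on }Z.$$

Take $v_0=(0,\epsilon\eta_k)$. The first entry above is then the spinor component of $r(z+v_0)$. Since $\eta_k$ is smooth, $\langle\cdot,\eta_k\rangle_E$ is continuous on $L^{p+1}$, which gives a lower bound at $v_0$. The bound persists for nearby $v$, because $dr$ is bounded on bounded sets. ∎

*Proof of Proposition 6.1.*

**Step 1. The homotopy.** Choose $\epsilon>0$ so that for $\|v\|<\epsilon$ we have $|f(r(z+v))-f(z)|<1$ on $Z$, and $z\mapsto r(z+v)$ is a diffeomorphism of $\mathcal F$. The second condition holds for small $\epsilon$ because $y\mapsto\pi_N(y+e)$ is a diffeomorphism of $N$ for small $e\in\mathbb R^d$, and $\Pi(y+e)$ maps $T_yN$ isomorphically onto the new tangent space.

Take $v_0$ and $\delta$ from Lemma 6.3, with $\|v_0\|+\delta<\epsilon$. For $\|v-v_0\|<\delta/2$ and $0\le\tau<1$, define diffeomorphisms $S_\tau$ of $\mathcal F$ by
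$$S_\tau z=\Big(\phi_\tau,\frac{\psi_\tau}{1-\tau}\Big),\qquad\text{where }(\phi_\tau,\psi_\tau)=r(z+\tau v).$$
Then $S_0=\mathrm{id}$. By (M), if $z_n$ is bounded, $P^+z_n$ converges and $\tau_n\to\tau<1$, then $P^+S_{\tau_n}z_n$ has a convergent subsequence.

For critical points $x,y$ with $f(x)\le a$, put
$$\mathcal K(x,y)=\{(\tau,z)\in[0,1)\times W^u(x):\ f(z)>-2,\ S_\tau z\in W^s(y)\}.$$

**Step 2. Bounds.** On every stable manifold $f\ge0$. If $z\in Z$ and $f(z)\le-1$, then $f(r(z+\tau v))<0$, and Lemma 6.2 gives $f(S_\tau z)<0$. For $\tau$ close to $1$ we have $\|\tau v-v_0\|<\delta$. Lemmas 6.2 and 6.3 then give $\tau_1<1$ such that $f\circ S_\tau<0$ on $Z$ for $\tau\ge\tau_1$. Hence every element of $\mathcal K(x,y)$ satisfies
$$\tau<\tau_1,\qquad f(z)>-1,\qquad0\le f(y)\le f(S_\tau z)\le\frac{a+1}{(1-\tau_1)^2}.\tag{6.1}$$

**Step 3. Dimension and transversality.** By Step 1, $P^+$ is locally compact on $S_\tau(W^u(x)\cap\{f>-2\})$. So the tangent spaces of this manifold are essentially negative. By continuity in $\tau$, the index of $\rho$ on them is $\mu(x)$. Lemma 2.2 shows that $\mathcal K(x,y)$ has virtual dimension $\mu(x)-\mu(y)+1$.

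Suppose $\mu(x)\le\mu(y)$. At $\tau=0$ we have $W^u(x)\cap W^s(y)$. This is empty unless $x=y$, when it is the single transverse point $x$. For $\tau>0$ the map $v\mapsto S_\tau z$ is a submersion. By Sard–Smale, we can therefore fix $v$ so that all the spaces $\mathcal K(x,y)$ of virtual dimension at most zero are regular. Those of negative virtual dimension are then empty.

**Step 4. Compactness.** Let $(\tau_n,z_n)\in\mathcal K(x,y)$, and pass to subsequences. By (6.1), $\tau_n\to\tau\le\tau_1$. Since $z_n\in Z$, Step 1 shows that $P^+S_{\tau_n}z_n$ converges. By (6.1) and Proposition 3.3(2), applied to the forward orbits, $P^-S_{\tau_n}z_n$ converges too. So $S_{\tau_n}z_n$ converges, and hence so does $z_n$, with a limit in $\{f\ge-1\}$.

Apply Corollary 3.4 to the backward orbit of $z_n$ and to the forward orbit of $S_{\tau_n}z_n$. The limit is a chain of connecting orbits from $x$ to some $x'$, an element of $\mathcal K(x',y')$, and a chain from $y'$ to $y$. Each connecting orbit lowers $\mu$ by at least one, and $\mu(x')-\mu(y')+1\ge0$ by Step 3. So the number of connecting orbits is at most the virtual dimension of $\mathcal K(x,y)$.

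In virtual dimension zero there is no breaking, and $\mathcal K(x,y)$ is finite. We define
$$Kx=\sum_{\mu(y)=\mu(x)+1}\#\mathcal K(x,y)\,y.$$
The sum is finite by (6.1).

**Step 5. The count.** Let $\mu(x)=\mu(y)$. The broken limits of $\mathcal K(x,y)$ are the elements of
$$\bigcup_{\mu(x')=\mu(x)-1}\mathcal M(x,x')\times\mathcal K(x',y)\qquad\text{and}\qquad\bigcup_{\mu(y')=\mu(y)+1}\mathcal K(x,y')\times\mathcal M(y',y).$$
Both sets are finite, and all the pieces are regular and isolated. Let $(\tau_0,z_0)$ be the piece in a $\mathcal K$-space; it has $\tau_0>0$. We apply Proposition 3.6 at the breaking point. On the side of the $\mathcal M$-piece we use the same defining map as in Proposition 4.1. On the other side we proceed as follows, with $t_1$ and $t$ large.

- In the first case, take $z_+=\Phi_{-t_1}z_0$ and $F_+(\tau,z)=\sigma_y(\Phi_tS_\tau\Phi_{t_1}z)$.
- In the second case, take $z_-=\Phi_{t_1}S_{\tau_0}z_0$ and $F_-(\tau,z)=\sigma(S_\tau^{-1}\Phi_{-t_1}z)$, where $\sigma$ is a defining submersion of $W^u(x)$ near $z_0$.

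The invertibility required in Proposition 3.6 is exactly the regularity of the two pieces. So each broken limit gives one end, and $\mathcal K(x,y)$ is compact outside these ends. Modulo $2$, their number is the coefficient of $y$ in $(K\partial+\partial K)x$.

By Step 3, $\mathcal K(x,y)$ has one boundary point if $x=y$, and none otherwise. Lemma 3.7 now gives $(K\partial+\partial K)x=x$. ∎

*Proof of Theorem 1.1.* Regular pairs exist by Propositions 5.1 and 5.2, and each defines a complex by Proposition 4.1. A cycle $c$ is a finite sum of critical points, so it lies in some $C_*^{\le a}$. Proposition 6.1 gives $c=\partial Kc$. Thus every regular pair has zero homology, which proves (1) and (3).

The unique linear map between two of these groups is an isomorphism. It satisfies the identity and composition laws, and necessarily agrees with any continuation map. This proves (2). Statement (4) is a special case. ∎

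## 7. Appendix

**Lemma 7.1.** *Multiplication by a matrix function $m\in H^{3/4}(S^1)$ is bounded on $H^{1/2}$-spinors, with norm at most $C\|m\|_{H^{3/4}}$. The commutators $[m,P^\pm]$ are compact. If $m$ is real and symmetric, it differs from its $H^{1/2}$-adjoint by a compact operator.*

*Proof.* The space $H^{3/4}$ is an algebra contained in $C^0$. So multiplication by $m$ is bounded on $L^2$ and on $H^{3/4}$, and the first claim follows by interpolation. By density, the other claims reduce to $m=e^{ijs}$. This operator shifts frequencies by $j$, so its commutator with $P^\pm$ has finite rank. Its adjoint differs from $e^{-ijs}$ by a weighted shift whose weights tend to zero. ∎

**Lemma 7.2.**

1. *The product metric $|(X,\xi)|_g^2=\|X\|_{H^1}^2+\|\Pi(\phi)\xi\|_{H^{1/2}}^2$, in which $\Pi(\phi)\xi$ is the covariant variation of the spinor, is admissible.*
2. *Let $g$ be admissible. Let $Q$ be a $C^1$ field of $g$-symmetric operators of norm at most $\frac12$ that sends bounded subsets of $T\mathcal F$ to precompact subsets of $E$. Then $g((1+Q)^{-1}\cdot,\cdot)$ is admissible.*

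*Proof.* (1) A tangent vector satisfies $\xi-\Pi(\phi)\xi=d\Pi(\phi)[X]\psi$, which gives (G1). Along a path of bounded $g$-length, $\phi$ stays bounded in $H^1$. Then $\|\dot\psi\|\le C(1+\|\psi\|)|\dot z|_g$, and Gronwall's lemma gives (G2).

For (G3), pass to a subsequence along which $\phi_n$ converges weakly, and let $(X_n,\xi_n)\rightharpoonup0$ be tangent. By (M) and Lemma 7.1,
$$\Pi(\phi_n)^*\Pi(\phi_n)\xi_n=\Pi(\phi_n)\xi_n+o(1)=\xi_n+o(1),$$
which is (G3).

(2) The two metrics are uniformly equivalent, so (G1) and (G2) persist. Their difference on $(u_n,w_n)$ is $g(u_n,Q(1+Q)^{-1}w_n)$ up to sign. This tends to zero by (G3) for $g$, because the second argument ranges in a precompact set. ∎

## References

[AM1] A. Abbondandolo, P. Majer, A Morse complex for infinite dimensional manifolds, Part I, *Adv. Math.* 197 (2005), 321–410.

[AM2] A. Abbondandolo, P. Majer, Lectures on the Morse complex for infinite-dimensional manifolds, in *Morse Theoretic Methods in Nonlinear Analysis and in Symplectic Topology*, Springer, 2006, 1–74.

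[AV] S. Angenent, R. van der Vorst, A superquadratic indefinite elliptic system and its Morse–Conley–Floer homology, *Math. Z.* 231 (1999), 203–248.

[AS] L. Asselle, M. Starostka, Morse homology for the Hamiltonian action in cotangent bundles, arXiv:2202.02324.

[CJLW] Q. Chen, J. Jost, J. Li, G. Wang, Dirac-harmonic maps, *Math. Z.* 254 (2006), 409–432.

[H] M. W. Hirsch, *Differential Topology*, Springer, 1976.

[I1] T. Isobe, On the existence of nonlinear Dirac-geodesics on compact manifolds, *Calc. Var. Partial Differential Equations* 43 (2012), 83–121.

[I2] T. Isobe, Morse–Floer theory for superquadratic Dirac equations, II: construction and computation of Morse–Floer homology, *J. Fixed Point Theory Appl.* 19 (2017).

[IM] T. Isobe, A. Maalaoui, Morse–Floer theory for superquadratic Dirac-geodesics, *Calc. Var. Partial Differential Equations* 61 (2022), no. 6; arXiv:1712.08960.

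[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[L] M. Lipyanskiy, Geometric cycles in Floer theory, arXiv:1409.1126.

[Sh] L. P. Shilnikov, On a Poincaré–Birkhoff problem, *Mat. Sb.* 74 (1967), 378–397.

[Sm] S. Smale, An infinite dimensional version of Sard's theorem, *Amer. J. Math.* 87 (1965), 861–866.

[Wa] Z.-Q. Wang, On a superlinear elliptic equation, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 8 (1991), 43–57.

[We] J. Weber, The Morse–Witten complex via dynamical systems, *Expo. Math.* 24 (2006), 127–159.
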